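\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{dfn}[lem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}\newcommand{\cL}{\mathcal L}
\newcommand{\Mat}{\K^{d\times r}}\newcommand{\off}{\mathrm{off}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Hess}{Hess}

\title{Multiaxial manifolds with non-negative and quasipositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed simply connected manifold of non-negative sectional curvature with an isometric $r$-axial action of $\mathrm{SO}(d)$, $\mathrm{SU}(d)$ or $\mathrm{Sp}(d)$, where $d\ge r+4$. We prove that $M$ is an iterated fibre bundle over a soul of the orbit space, and that the fibres are products of spheres, Stiefel manifolds and Clifford-Stiefel manifolds. There is no restriction on the cohomogeneity. If the curvature is quasipositive, the soul is a point, so $M$ satisfies the Bott Conjecture and has total Betti number at most $2^r$. For these actions this is a counterpart of Wilking's Chain Theorem without positive curvature. The main tool is a Jordan algebra which the curvature condition attaches to the action.
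\end{abstract}

The Bott Conjecture asserts that a closed simply connected manifold of non-negative sectional curvature is rationally elliptic. It has been verified for homogeneous spaces, in cohomogeneity one and two \cite{gh,gwy}, for polar actions \cite{gz} and for torus manifolds \cite{wie}. In positive curvature one can say much more about actions of large classical groups, whatever their cohomogeneity. We write $G_d$ for $\mathrm{SO}(d)$, $\mathrm{SU}(d)$ or $\mathrm{Sp}(d)$, acting on $\K^d$ with $\K=\R,\mathbb C,\mathbb H$.

\begin{theorem*}[Chain Theorem, Wilking \cite{w2}]
Let $G_d$ act isometrically and non-trivially on a closed simply connected positively curved manifold $M$. If the principal isotropy group contains a $k\times k$-block with $k\ge3$, then $M$ is homotopy equivalent to a rank one symmetric space.
\end{theorem*}

A metric has \emph{quasipositive} curvature if it is non-negatively curved and all planes at some point are positively curved. Wulle \cite{wu} extended the Chain Theorem to quasipositively curved manifolds of cohomogeneity one, as a main step in their classification. In cohomogeneity two it fails: by \cite{w1} the unit tangent bundle of $\mathbb S^d$ has an $\mathrm{SO}(d)$-invariant metric of quasipositive curvature. This raises the question which manifolds take the place of the rank one symmetric spaces.

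We answer it for multiaxial actions in the sense of Davis \cite{d}. An action of $G_d$ is \emph{$r$-axial} if every isotropy group is conjugate to a block $G_{d-j}$ with $0\le j\le r$, and its slice representation is the sum of $r-j$ copies of $\K^{d-j}$ and a trivial representation. Non-negatively curved examples are the unit sphere in $\R^m\oplus\Mat$, the Stiefel manifolds $V_r(\K^{d+m})$, and products of such spaces. The action in Wilking's example is $2$-axial. By a \emph{generalized Stiefel manifold} we mean a product of spheres, of real, complex or quaternionic Stiefel manifolds, and of Clifford-Stiefel manifolds. Its \emph{rank} is defined in Section~\ref{secmulti}; a generalized Stiefel manifold of rank $g$ is an iterated bundle of $g$ spheres.

\begin{theorem}\label{main}
Let $M$ be a closed simply connected manifold of non-negative curvature with an isometric $r$-axial action of $G_d$, where $d\ge r+4$. Then there are smooth fibre bundles
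\[M=M_0\to M_1\to\dots\to M_l=\Sigma\]
with the following properties.
\begin{enumerate}[nosep]
\item The fibres are generalized Stiefel manifolds whose ranks add up to at most $r$.
\item $\Sigma$ is a closed non-negatively curved manifold homotopy equivalent to $M/G_d$.
\end{enumerate}
\end{theorem}

Thus $M$ is rationally elliptic if and only if $\Sigma$ is, and over any field the total Betti number of $M$ is at most $2^r$ times that of $\Sigma$. Nothing of this kind holds without the curvature assumption. For instance, the Brieskorn varieties with exponents $(a_1,\dots,a_m,2,\dots,2)$ are $2$-axial with contractible orbit space, and their Betti numbers are unbounded in fixed dimension. In quasipositive curvature the base disappears.

\begin{theorem}\label{quasi}
If in Theorem~\ref{main} the curvature is quasipositive, then $\Sigma$ is a point. In particular $M$ is rationally elliptic, and its total Betti number over any field is at most $2^r$.
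\end{theorem}

On sufficiently connected manifolds the assumption on the action follows from that of the Chain Theorem. This gives a version of Wulle's Block Theorem in every cohomogeneity.

\begin{theorem}\label{block}
Let $L$ be a compact Lie group, and let $L\times G_d$ act almost effectively and isometrically with cohomogeneity $m\ge1$ on a closed quasipositively curved manifold $M$. Assume that the principal isotropy group contains a $3\times3$-block of $G_d$, that $d\ge 3m+6$, and that $M$ is $4(m+1)$-connected. Then $M$ is an iterated bundle of generalized Stiefel manifolds of total rank at most $m+1$.
\end{theorem}

We do not claim that the bundles are equivariant, or that every such tower occurs. We also do not treat actions whose isotropy groups are larger than blocks, such as the linear actions on $\mathbb{CP}^n$.

The case $r=1$ of Theorem~\ref{main} is closely related to Spindeler's work on fixed point homogeneous actions \cite{sp}. For $r\ge2$ the closest earlier result we know is the obstruction of Grove, Verdiani, Wilking and Ziller \cite{gvwz} for Brieskorn varieties of cohomogeneity one.

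The proof of the Chain Theorem rests on the Connectedness Lemma, which is not available here. We work instead with the $r\times r$ Gram matrix $Q$ of the action fields on which the principal isotropy group acts non-trivially. Its inverse is convex on the orbit space, as observed by Verdiani and Ziller \cite{vz}. Moreover the gradients of its diagonal entries form obtuse angles. This comes from planes of commuting action fields, which were used in \cite{gvwz,wz,wu}. The new point is what these two facts imply where the smallest eigenvalue of $Q$ is maximal. There the cokernel of $dQ$ yields a Euclidean Jordan algebra. An ideal of rank one exhibits $M$ as a sphere bundle. If there is no such ideal, we prove that the maximum is of Morse-Bott type, and its Hessian is a representation of the Jordan algebra. In both cases the base has fewer axes, and we proceed by induction.

Section~\ref{secmulti} describes $M$ in terms of $Q$, and Section~\ref{secobs} derives the two curvature conditions. Section~\ref{secbodies} introduces the class of objects in which the induction takes place. The two induction steps are carried out in Section~\ref{sectop}, and the theorems are proved in Section~\ref{secproofs}.

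\tableofcontents

\section{Multiaxial manifolds}\label{secmulti}

Let $O_r$ be $\mathrm O(r)$, $\mathrm U(r)$ or $\mathrm{Sp}(r)$, and let $\cH$ be the space of Hermitian $r\times r$-matrices over $\K$ with $\ip{S,T}=\operatorname{Re}\tr ST$. We write $S=S_+-S_-$ for the decomposition into positive and negative parts, $|S|=S_++S_-$, and $\|S\|$ for the norm. The \emph{support} of $S$ is its image. We identify subspaces with their orthogonal projections. For an $\cH$-valued function $\Phi$ we put $\Phi_S=\ip{S,\Phi}$.

Let $M$ be a closed connected manifold with an isometric $r$-axial action of $G=G_d$, where $r\ge1$ and $k=d-r\ge4$. Let $C$ be the set of points whose isotropy group is the lower block $G_k$. It is totally geodesic, the group $O_r=N(G_k)/G_k$ acts freely on it, and $X=C/O_r$ is the principal stratum of $M/G$. For $a\in\K^r$ and $z\in\K^k$ let $z\wedge a$ be the action field of $za^*-az^*$. These fields span the normal bundle of $C$. By Schur's Lemma
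\[\|z\wedge a\|^2=\|z\|^2\,a^*Qa\]
for a smooth equivariant map $Q\colon C\to\cH$ with $Q>0$. The sets $\{Q\ge t\}$ with $t>0$ are compact, since $Q$ becomes singular at the non-principal points of $M^{G_k}$. Throughout the paper we put
\[P=Q^{-1},\qquad \Psi\colon C\times\Mat\to\cH,\quad \Psi(x,Y)=Q(x)-Y^*Y.\]

\begin{lem}\label{model}
For small $t>0$ the manifold $M$ is diffeomorphic to $\{\Psi=t\}/O_r$.
\end{lem}

\begin{proof}
A tube around an orbit $G/G_{d-j}$ is equivariantly diffeomorphic to the set of $(v,Y)\in\R^m\times\Mat$ such that the first $j$ columns of $Y$ are orthonormal and orthogonal to the other columns. The non-trivial isotypical component of the isotropy representation at $(v,Y)$ is spanned by the vectors $(0,zb^*)$ with $z\perp\operatorname{im}Y$ and $b\in\K^r$. By Schur's Lemma a change of charts acts on $b$ by a matrix, and the metric is given by a Hermitian form in $b$. Both are $G$-invariant functions which are smooth along $M^{G_k}$. By Schwarz's theorem \cite{sc} for $O_r$ they are smooth functions of $(v,Y^*Y)$.

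We obtain a smooth Hermitian $G$-vector bundle $\cV\to M$ of rank $r$. Let $\hat M$ be its orthonormal frame bundle. Expressing $Y$ in a frame gives a map $Y\colon\hat M\to\Mat$. It is independent of the chart, because the action field of $za^*-az^*$ is $(0,z(Y^*a)^*)$. At $x\in C$ there is a unique frame in which $Y$ consists of $Q(x)^{1/2}$ followed by zero rows. This identifies $C$ with the principal part of $\hat M/G$, and $Q$ with $Y^*Y$.

Cutting off the invariant chart coordinates, we find a $G$-invariant and $O_r$-equivariant map $u$ from $\hat M$ to a representation of $O_r$ such that $(u,Y)$ is an embedding. The isotropy groups of $G$ act trivially on its normal spaces. So near each orbit the image is the zero set of a $G$-invariant submersion, which has the form $f(u,Y^*Y)$ by \cite{sc}. Let $\Omega$ be the image of $\hat M$ under $(u,Y^*Y)$, and consider for $t\ge0$ the compact sets
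\[\hat M_t=\{(u,Y): (u,Y^*Y+t)\in\Omega\}.\]
For small $t$ they are locally defined by the regular equations $f(u,Y^*Y+t)=0$. Hence they are $O_r$-equivariantly diffeomorphic to $\hat M_0=\hat M$. For $t>0$ we have $\hat M_t\cong\{\Psi=t\}$.
\end{proof}

We now describe the fibres in Theorem~\ref{main}; see \cite{fk} for Jordan algebras. Let $\cJ$ be a Euclidean Jordan algebra of rank $g$, and $\pi$ a unital representation by self-adjoint endomorphisms of a Euclidean space $E$. Let $\tau\in\cJ^*$ be a positive multiple of the trace on each simple ideal. If the set
\begin{equation}\label{stiefel}
\{v\in E:\ \ip{\pi(T)v,v}=\tau(T)\text{ for all }T\in\cJ\}
\end{equation}
is non-empty, we call it a \emph{generalized Stiefel manifold of rank $g$}. The equations are regular, since $\|\pi(T)v\|^2=\tau(T^2)$. The manifold is a product over the simple ideals. The ideal $\R$ gives a sphere, Hermitian matrices give a Stiefel manifold, and a spin factor gives a Clifford-Stiefel manifold \cite{pt}.

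For a Jordan frame $q_1,\dots,q_g$ with Peirce spaces $\cJ_{ij}$ and $v_i=\pi(q_i)v$, the equations read $\|v_j\|^2=\tau(q_j)$ and $v_j\perp\pi(\cJ_{ij})v_i$ for $i<j$. Solving them successively exhibits \eqref{stiefel} as an iterated bundle of $g$ spheres.

\section{Obstructions to non-negative curvature}\label{secobs}

\begin{dfn}
A positive semidefinite symmetric bilinear form $\Gamma$ on $\cH$ is \emph{obtuse} if $\Gamma(S,T)\le0$ whenever $S,T\ge0$ and $ST=0$.
\end{dfn}

From now on $\Gamma(S,T)=\ip{\nabla Q_S,\nabla Q_T}$, with gradients taken in $C$.

\begin{lem}\label{curv}
Suppose that $M$ has non-negative curvature.
\begin{enumerate}[label=(\alph*),nosep]
\item Along a horizontal geodesic $\gamma$ of $C$ we have $P''\ge\frac32P'QP'$. If $\tr P$ is constant along $\gamma$, the planes spanned by $\dot\gamma$ and $z\wedge a$ have zero curvature.
\item $\Gamma$ is obtuse at every point of $C$.
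\end{enumerate}
\end{lem}

\begin{proof}
(a) This is the computation of \cite{vz}. The fields $z\wedge a$ define an invertible Jacobi tensor $J$ in the normal bundle of $C$. As $\gamma$ is orthogonal to the orbits, $U=J'J^{-1}$ is symmetric, and $U'+U^2+R=0$. Differentiating twice gives
\[(J^{-1}J^{-T})'=-2J^{-1}UJ^{-T},\qquad (J^{-1}J^{-T})''=J^{-1}(6U^2+2R)J^{-T}.\]
Since $J^TJ$ is multiplication by $Q$ and $R\ge 0$, both claims follow.

(b) Let $a\perp b$ in $\K^r$, and let $z_1,z_2\in\K^k$ be orthonormal. The fields $A=z_1\wedge a$ and $B=z_2\wedge b$ commute and span flat orbits. The Gauss equation gives
\[0\le\ip{R(A,B)B,A}=\|\nabla_AB\|^2-\ip{\nabla_AA,\nabla_BB}.\]
At a point of $C$ the vector $\nabla_{z\wedge a}(z'\wedge b)$ is a $G_k$-equivariant real bilinear function of $(z,z')$. Since $k\ge4$, its component normal to $C$ vanishes, and its tangential component depends linearly on $z^*z'$. Hence $\nabla_AB=0$, $\nabla_AA=-\frac12\nabla Q_{aa^*}$ and $\nabla_BB=-\frac12\nabla Q_{bb^*}$. So $\Gamma(aa^*,bb^*)\le0$, and the claim follows by diagonalization.
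\end{proof}

Parts (a) and (b) of the next lemma are matrix versions of the Beurling-Deny criterion \cite{bd}. Part (c) is in the spirit of \cite{es}.

\begin{lem}\label{algebra}
Let $\Gamma$ be an obtuse form.
\begin{enumerate}[label=(\alph*),nosep]
\item $\Gamma(S_+,S_+)$ and $\Gamma(|S|,|S|)$ are at most $\Gamma(S,S)$.
\item If $\Gamma$ is definite and $\Gamma(S,T)\ge0$ for all $T\ge0$, then $S\ge0$.
\item Let $\cK\subset\cH$ be a subspace closed under $S\mapsto|S|$. Then $\cK=\rho\cJ$, where $\cJ\subset\cH$ is a Jordan subalgebra and $\rho\ge0$ commutes with $\cJ$. The support of $\rho$ is the unit of $\cJ$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $\Gamma(S_+,S_-)\le0$, and (b) from $0\le\Gamma(S,S_-)\le-\Gamma(S_-,S_-)$.

For (c), let $\mathcal P$ be the set of supports of non-negative elements of $\cK$, and $e$ its largest member. Let $A,B\in\cK$, where $B\ge0$ has support $p$. Then $(\pm A-tB)_+$ tends to $(\pm(e-p)A(e-p))_+$ as $t\to\infty$. So $(e-p)A(e-p)\in\cK$. It follows that $e-p\in\mathcal P$, and then that $pAp\in\cK$. Thus $\cK$ is invariant under conjugation by the reflection $1-2p$.

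Define $\rho\in\cK$ by $\ip{\rho,S}=\tr S$ for all $S\in\cK$. It is fixed by these reflections, so it commutes with $\mathcal P$. The complement in $e$ of the support of $\rho_+$ is the support of some $B\ge0$ in $\cK$, and $\tr B=\ip{\rho,B}\le0$. Hence $\rho$ is positive definite on $e$.

For $S\in\cK$, the support $p_t$ of $(S-t\rho)_+$ commutes with $\rho$, and hence with $S$. Therefore the $p_t$ are the spectral projections of $\rho^{-1/2}S\rho^{-1/2}$ on $e$. So $\cJ=\rho^{-1}\cK$ is the span of $\mathcal P$. It contains the spectral projections of its elements, and thus their squares.
\end{proof}

\section{Convex bodies}\label{secbodies}

The induction will pass to convex subsets of $X$, which may have additional boundary. Recall from \cite{cg} that a compact connected locally convex set is a manifold with boundary whose interior is totally geodesic. Objects on such a set are called smooth if they extend smoothly across the boundary near each point. We use the standard fact that the maximum set of a continuous concave function on it is a deformation retract.

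\begin{dfn}
A \emph{body} of rank $r\ge0$ and level $\lambda>0$ consists of
\begin{itemize}[nosep]
\item a compact connected locally convex subset $D$ of a non-negatively curved manifold,
\item a principal $O_r$-bundle $C\to D$ with an invariant metric for which the projection is a Riemannian submersion,
\item a smooth equivariant map $Q\colon C\to\cH$ with $Q\ge\lambda$ everywhere and $Q>\lambda$ somewhere.
\end{itemize}
Its \emph{wall} is $\partial D\cap\{Q>\lambda\}$. We require:
\begin{enumerate}[label=(B\arabic*),nosep]
\item $P''\ge\frac32P'QP'$ along horizontal geodesics.
\item $\Gamma$ is obtuse at every point.
\item At points of the wall, $-\nabla^hQ_S$ lies in the tangent cone of $D$ for all $S\ge0$.
\end{enumerate}
\end{dfn}

Here $\nabla^h$ is the horizontal gradient. We also view $Q$ as an endomorphism of the associated vector bundle with its connection. Put $M(D,t)=\{\Psi=t\}/O_r$. In rank zero this is $D$, and the wall is $\partial D$.

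For $r\ge1$, let $c>\lambda$ be the maximum of the smallest eigenvalue of $Q$, and let $D_c$ be the set where it is attained. By (B1) the sets $\{Q\ge t\}$ are convex, and $Q>\lambda$ in the interior of $D$. We write $\|S\|_\Gamma=\Gamma(S,S)^{1/2}$. This is comparable to $\|\nabla^hQ_S\|+\|[S,Q]\|$.

\begin{lem}\label{margin}
If $\lambda\le A\le c$ and $(Q(x)-A)S=0$ with $A,S\in\cH$, then
\[\ip{|S|,c-A}\le\frac c\lambda\dist(x,D_c)\,\|S\|_\Gamma.\]
\end{lem}

\begin{proof}
Put $T=Q(x)|S|Q(x)$. The function $\ip{T,P-1/c}$ is convex along the horizontal lift of a shortest geodesic from $x$ to $D_c$, and it is non-positive at the end point. At $x$ its value is $\ip{|S|,A-A^2/c}\ge\frac\lambda c\ip{|S|,c-A}$, and its gradient is $-\nabla Q_{|S|}$. Now apply Lemma~\ref{algebra}(a).
\end{proof}

On $C\times\Mat$ consider the form
\[\hat\Gamma(S,T)=\ip{\nabla\Psi_S,\nabla\Psi_T}=\Gamma(S,T)+4\ip{YS,YT}.\]
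It is obtuse. By Lemma~\ref{margin} it is definite wherever $\Psi=t\in[\lambda,c)$.

\begin{lem}\label{field}
Let $\Psi(x,Y)=t\in[\lambda,c)$ and $\kappa\in\R$, and let $x_1\in D$ be close to $x$ with $Q(x_1)>t$. Near $(x,Y)$ there is a smooth invariant vector field $V$ with $d\Psi(V)=\kappa$, whose projection to $D$ has the form $a\exp^{-1}(x_1)-\nabla^hQ_S$ with $a>0$ and $S\ge0$.
\end{lem}

\begin{proof}
Let $w$ be the horizontal lift of $\exp^{-1}(x_1)$. By convexity of $P$, the form $dQ(w)$ is positive definite on $\ker(Q(x)-t)=\ker Y$. For large $b$ and then large $a$, the field $V_0=a(w,-bY)$ therefore satisfies $d\Psi(V_0)>\kappa$ near $(x,Y)$. Define $S$ by $\hat\Gamma(S,\cdot)=\ip{d\Psi(V_0)-\kappa,\cdot}$. Then $S\ge0$ by Lemma~\ref{algebra}(b), and we take $V=V_0-\nabla\Psi_S$.
\end{proof}

Such fields can be patched by a partition of unity. A trajectory on which $\Psi$ is a scalar greater than $\lambda$ can meet $\partial D$ only in the wall, so it stays over $D$ by (B3). Every point of level $\lambda$ is a limit of points of greater level, as one sees by moving $x$ into the interior. By continuity, trajectories stay over $D$ as long as their level lies in $[\lambda,c)$.

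\begin{lem}\label{level}
For $\lambda<t<c$ there is a smooth embedding $M(D,t)\to M(D,\lambda)$ which is a homotopy equivalence. If $D$ has no wall, the $M(D,t)$ are mutually diffeomorphic closed manifolds. They are simply connected if $D$ is.
\end{lem}

\begin{proof}
The flows with $\kappa=\pm1$ retract the union of the levels in $[\lambda,t]$ onto either end. This gives the first claim. Without a wall, $\{Q\ge t\}$ lies in the interior of $D$, and $t$ is a regular value of $\Psi$. The part of $M(D,t)$ where $Y$ has rank $r$ is a $V_r(\K^d)$-bundle over $\{Q>t\}\simeq D$. It is dense, and its complement consists of singular strata of the $G_d$-action, which have codimension at least $5$.
\end{proof}

Let $D'\subset D$ be compact, connected and locally convex. Let $W$ be a parallel subbundle over $D'$ on which $Q$ is a constant multiple of the identity. Put $Q'=Q|_{W^\perp}$, and assume $Q'\ge\lambda'$, with strict inequality somewhere. On the frame bundle of $W^\perp$ we use the induced connection. We define its vertical metric by restricting the dual of the vertical metric of $C$ to the skew endomorphisms of $W^\perp$.

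\begin{lem}\label{restrict}
Suppose that for each $x\in D'$ with $Q'(x)>\lambda'$ and each $B\ge0$ supported in $W^\perp$ there is $T\ge0$ supported in $W$ such that $-\nabla^hQ_{B+T}$ lies in the tangent cone of $D'$. Then $(D',Q')$ is a body of level $\lambda'$.
\end{lem}

\begin{proof}
Condition (B1) is inherited. If $\tilde T$ is supported in $W$, then $\nabla Q_{\tilde T}$ is horizontal and normal to $D'$. So $\nabla^hQ_{B+T}$ is the horizontal gradient of $Q'_B$ on $D'$, which gives (B3). It also follows that $\Gamma(B+T,\tilde T)=0$. For two such pairs $(B,T)$ and $(\tilde B,\tilde T)$ with $B\tilde B=0$ we get
\[\Gamma'(B,\tilde B)=\Gamma(B+T,\tilde B+\tilde T)=\Gamma(B+T,\tilde B)\le0.\]
This is (B2) on a dense set, and hence everywhere.
\end{proof}

The usual choice of $W$ is the following. If $Q\ge\lambda'$ on $D'$, then $1/\lambda'-P$ is concave and non-negative. So $\ker(Q-\lambda')$ is parallel over the interior of $D'$, and it extends to $D'$ by parallel transport. We call it the \emph{generic kernel}.

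\begin{prop}[Removing the wall]\label{wall}
Every body $D$ of level $\lambda$ contains a body $D'\simeq D$ of the same level, without wall and of at most the same rank, such that $M(D',\lambda)\subset M(D,\lambda)$ induces an isomorphism in \v Cech cohomology.
\end{prop}

\begin{proof}
Suppose the wall is non-empty, and let $f$ be the intrinsic distance to it. By induction on the dimension it suffices to find a body $D'$ of smaller dimension with all the stated properties, except that it may have a wall.

\emph{Step 1. Every interior point $x$ has a nearest point in the wall itself.} The function $b=\tr(1/\lambda-P)^{-1}$ is convex and proper on $\{Q>\lambda\}$. Its gradient has the form $-\nabla^hQ_S$ with $S\ge0$. For $\eta>0$ let $y$ minimize $\dist(x,\cdot)+\eta b$ on the wall. Let $v$ be a unit vector at $y$ pointing to $x$, and let $Z$ be the tangent cone of $D$ at $y$. Then $n=v-\eta\nabla b$ satisfies $\ip{n,\cdot}\le0$ on $\partial Z$.

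Suppose $\ip{\nabla b,v}<0$. Then $\ip{n,v}>0$, so $Z$ is not the convex hull of $\partial Z$. Hence $Z$ is a half space with inner normal $n$. But $\ip{n,\nabla b}<0$, contrary to (B3). So $\ip{\nabla b,v}\ge0$, and $b(y)\le b(x)$ by convexity. Now let $\eta\to0$.

\emph{Step 2. The function $f$ is concave and does not decrease along $-\nabla^hQ_S$ for $S\ge0$.} Near the point found in Step 1 the wall coincides with $\partial D$, so the proof of \cite[Theorem 1.10]{cg} gives concavity. A shortest geodesic from this point to $x$ starts as the inner normal of a half space. By (B3) we have $P'\ge0$ at its initial point, and by convexity everywhere on it. Thus $dQ(\nabla f)\le0$ wherever $f$ is differentiable, which gives the second claim.

\emph{Step 3. The maximum set $D'$ of $f$ is a body.} It is convex and of smaller dimension. Let $W$ be the generic kernel of $Q-\lambda$ on $D'$, and let $x$ and $B$ be as in Lemma~\ref{restrict}. Near $x$ we extend $W$ as a spectral subbundle of $Q$, and $B$ as a non-negative section supported in $W^\perp$.

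By Lemma~\ref{margin}, $\Gamma$ is definite on the matrices supported in $W$. So there is a unique such $T$ with $\Gamma(B+T,\tilde T)=0$ for all $\tilde T$ supported in $W$. By (B2) and Lemma~\ref{algebra}(b) we have $T\ge0$. The flow of $-\nabla^hQ_{B+T}$ keeps the eigenvalues of $Q|_W$ constant. By (B3) it preserves $D\cap\{Q>\lambda\}$, and by continuity it preserves $D$. By Step 2 it then preserves $D'$. So Lemma~\ref{restrict} applies, and $M(D',\lambda)$ is the part of $M(D,\lambda)$ over $D'$.

\emph{Step 4. The retraction.} Over each $x\notin D'$ apply Lemma~\ref{field} with $\kappa=0$ and $f(x_1)>f(x)$. By Step 2 the patched field increases $f$ at a locally uniform positive rate. So $M(D,\lambda)$ deformation retracts onto its part over $\{f\ge s\}$ for every $s<\max f$. The claim follows from the continuity of \v Cech cohomology.
\end{proof}

\section{The top level}\label{sectop}

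In this section $D$ is a simply connected body of rank $r\ge1$ without wall. Then $D_c$ is simply connected and lies in the interior of $D$. For $x\in D$ put
\[\cK_x=\{S:\ \|S\|_\Gamma=0,\ QS=cS\}.\]
We call the non-negative unit vectors of $\cK_x$ \emph{tight}. By Lemma~\ref{algebra} we have $\cK_x=\rho\cJ$ for a Euclidean Jordan algebra $\cJ$.

At $x\in D_c$ tight elements exist. Otherwise the separation theorem would give a direction in which the derivative of $Q$ is positive definite on $\ker(Q-c)$, contradicting the maximality of $c$. Below, $\lesssim$ denotes an inequality up to a constant depending only on the body.

\begin{lem}\label{transport}
Let $\gamma\colon[0,1]\to D$ be a short geodesic near $D_c$. Let $S$ be parallel along $\gamma$ and tight at $\gamma(0)$. Then $h=\ip{S,P-1/c}$ is convex with $h(0)=h'(0)=0$, and at $\gamma(1)$
\[\|(Q-c)S\|+\|S\|_\Gamma\lesssim\sqrt{h(1)}.\]
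\end{lem}

\begin{proof}
The first claim is clear. Put $g=(P-1/c)S$, so that $g(0)=0$. By (B1) we have $\|g'\|^2\lesssim h''$. Since $P''$ is non-negative and bounded, also $\|g''\|^2\lesssim h''$. Using $h(1)=\int_0^1(1-s)h''\,ds$ we obtain
\[\|g(\tfrac12)\|\lesssim\sqrt{h(1)},\qquad \|g(1)-2g(\tfrac12)\|\le\int_0^1\min(s,1-s)\|g''\|\,ds\lesssim\sqrt{h(1)}.\]
This bounds $(Q-c)S$, and hence $[S,Q]$.

Now extend $S$ by radial parallel transport to a ball around $\gamma(0)$. Then $h$ becomes a non-negative function with bounded Hessian, so $\|dh\|\lesssim\sqrt h$. The covariant derivative of $S$ has the form $[\xi,S]$ with $\xi$ bounded, so it contributes $O(\|[S,P]\|)$ to $dh$. The remaining term of $dh$ is $-\ip{PSP,\nabla Q}$, and $PSP=S/c^2+O(\sqrt h)$. This bounds $\nabla^hQ_S$.
\end{proof}

Along geodesics in $D_c$ we have $h\le0$. So parallel transport along them preserves $\cK$, and with it $\rho$ and $\cJ$. We distinguish two cases.

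\subsection{$\cJ$ has an ideal of rank one}

\begin{prop}\label{rankone}
In this case $M(D,t)$ is a linear sphere bundle over $M(D',t')$, where $D'\simeq D$ is a body of smaller rank without wall.
\end{prop}

The idea is to raise the level to $c$ on the support $W$ of the ideal only. Since $Q$ may be flat to infinite order along $D_c$, the extension of $W$ has to be chosen with care.

\begin{proof}
\emph{Step 1. The choice of $W$.} As $D_c$ is simply connected, a rank one ideal extends to a continuous field of such ideals over $D_c$. Let $W$ be its unit and $\sigma=\rho W/\|\rho W\|$. For a subspace $W$ and $S\in\cH$, write $S_\off$ for the off-diagonal part of $S$ and $S'$ for its $W^\perp$-block. Put $\cL(W)=\{S: S'=0\}$.

Over $D_c$ the kernel of $\Gamma$ on $\cL(W)$ is $\R\sigma$. Indeed, an element of the kernel commutes with $Q$, so it is supported in $\ker(Q-c)$. It therefore lies in $\cK$, commutes with $W$, and is supported in $W$.

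So for nearby points and nearby subspaces $\tilde W$, the form $\Gamma|_{\cL(\tilde W)}$ has a simple lowest eigenvalue, with a smooth unit eigenvector $\tilde\sigma$. Over $D_c$, if $\tilde W$ is the graph of $\varphi\colon W\to W^\perp$, then $\sigma$ has distance $O(\|\varphi\|^2)$ from $\cL(\tilde W)$. Hence $\tilde\sigma=\sigma+O(\|\varphi\|^2)$, and its off-diagonal block relative to $\tilde W$ is $-\varphi\sigma+O(\|\varphi\|^2)$.

By the implicit function theorem $W$ extends smoothly to a neighbourhood of $D_c$ in such a way that the lowest eigenvector, again called $\sigma$, satisfies $\sigma_\off=0$. It is positive definite on $W$. The spectral gap now gives
\begin{equation}\label{gap}
\|S_\off\|\lesssim\|S\|_\Gamma+\|S'\|\qquad\text{for all }S\in\cH.
\end{equation}

Fix a small $\varepsilon>0$, and for $\delta\le\varepsilon$ put
\[A_\delta=(c-\delta)W+(c-\varepsilon)W^\perp,\qquad F=\{Q\ge A_0\}.\]
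We regard $A_\delta$ as a function on $C$. Its differential $(\varepsilon-\delta)\,dW$ is off-diagonal. The sets $\{Q\ge A_\delta\}$ lie within distance $\eta$ of $D_c$, where $\eta\to0$ as $\varepsilon\to0$.

\emph{Step 2. If $0\le\delta\le\varepsilon$, $Q\ge A_\delta$, $(Q-A_\delta)S=0$ and $\nabla(Q-A_\delta)_S=0$ at some point, with $S\neq0$, then $\delta=0$ and $S\in\R\sigma$.} We have $\|S\|_\Gamma\lesssim\varepsilon\|S_\off\|$, so Lemma~\ref{margin} gives
\[\delta\ip{|S|,W}+\varepsilon\ip{|S|,W^\perp}\lesssim\eta\varepsilon\|S_\off\|.\]
Hence $\|S'\|\lesssim\eta\|S_\off\|$, and \eqref{gap} yields $\|S_\off\|\lesssim(\varepsilon+\eta)\|S_\off\|$. So $S_\off$, $S'$, $\|S\|_\Gamma$ and $\delta$ all vanish, and the claim follows.

\emph{Step 3. $F$ is locally convex, and $\sigma$ is tight and parallel on $F$.} Let $x_0,x\in F$ be close, with $\sigma(x_0)$ tight. Let $S$ be the parallel transport of $\sigma(x_0)$ to $x$. It has the rank of $W$ and is close to $\sigma(x)$, so $\|S'\|\lesssim\|S_\off\|^2$. By \eqref{gap} and Lemma~\ref{transport} we get $\|S_\off\|^2\lesssim h(1)$. Since $P(x)\le A_0^{-1}$,
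\[0\le h(1)\le\ip{S,A_0^{-1}-1/c}\lesssim\varepsilon\|S'\|\lesssim\varepsilon h(1).\]
So $h\equiv0$. Then $S$ is tight along the geodesic, and \eqref{gap} gives $S=\sigma$ along it. In particular $A_0$ is parallel, and the geodesic lies in $F$ by convexity of $P$.

We apply this first with $x_0\in D_c$ and then with arbitrary $x_0\in F$. This proves the claim. It also shows that $F$ is connected, so $F\simeq D_c$, and that $QW=cW$ on $F$. Hence $\{Q\ge A_\delta\}$ is empty for $\delta<0$.

\emph{Step 4. $(F,Q')$ is a body of level $c-\varepsilon$.} Let $x$ and $B$ be as in Lemma~\ref{restrict}. We show that $T=0$ works. Fix a frame at $x$, and regard $B$ and $\sigma_0=\sigma(x)$ as constant matrices. The function $\Gamma(\sigma_0,B)$ on $C$ is non-positive and vanishes at this frame, so its differential vanishes there. This means $\Hess Q_{\sigma_0}(\nabla Q_B,\cdot)=0$. Along the integral curve of $\nabla Q_B$ we thus have $\|\sigma_0\|_\Gamma=O(s^2)$. Also $\sigma_0'=O(s^2)$, so $(\sigma_0)_\off=O(s^2)$ by \eqref{gap}. Therefore
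\begin{equation}\label{dW}
dW(\nabla Q_B)=0\quad\text{at }x.
\end{equation}

Let $\nu$ be an outer unit normal of $F$ at $x$. For small $s>0$, the unique point of $F$ nearest to $z=\exp(s\nu)$ is $x$. Let $x_\delta$ be a point of $\{Q\ge A_\delta\}$ nearest to $z$, and let $\nu_\delta$ be the unit vector at $x_\delta$ pointing to $z$. Then $x_\delta\to x$ and $\nu_\delta\to\nu$ as $\delta\searrow0$. By Step 2 the Lagrange multiplier rule applies. It gives $S\ge0$ with
\[(Q-A_\delta)S=0,\qquad\nu_\delta=-\nabla(Q-A_\delta)_S\qquad\text{at }x_\delta.\]
Since $Q'(x)>c-\varepsilon$, the support of $S$ makes an angle $o(1)$ with $W$. So $\|S'\|=o(\|S_\off\|)$. As $\|S\|_\Gamma\lesssim1+\varepsilon\|S_\off\|$, inequality \eqref{gap} shows that $S_\off$ stays bounded.

Let $B_\delta$ be the compression of $B$ to $\ker S$. Then $B_\delta\to B$. By (B2) and \eqref{dW},
\[\ip{\nu_\delta,-\nabla Q_{B_\delta}}=\Gamma(S,B_\delta)-\ip{S_\off,dA_\delta(\nabla Q_{B_\delta})}\le o(1).\]
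So $\ip{\nu,-\nabla^hQ_B}\le0$ for every outer normal $\nu$, as required.

\emph{Step 5. The disc bundle.} Consider
\[\mathcal B=\{(x,Y,\delta):\ \Psi(x,Y)=A_\delta(x),\ \delta\le\varepsilon\}/O_r.\]
By Step 3 we have $\delta\ge0$ on $\mathcal B$, and $\{\delta=0\}=M(F,c-\varepsilon)$. A matrix $S$ annihilating the differential of $\Psi-A_\delta$ in $(x,Y)$ satisfies $YS=0$, so Step 2 applies to it. Since $\ip{\sigma,W}\ne0$, it follows that $\mathcal B$ is a compact smooth manifold with boundary $M(D,c-\varepsilon)$, and that $\delta$ has no positive critical value. Hence $M(F,c-\varepsilon)\subset\mathcal B$ induces an isomorphism in \v Cech cohomology.

By Proposition~\ref{wall} and Lemma~\ref{level}, there is a body $D'\subset F$ without wall and a smooth embedding $M(D',t')\to\{\delta=0\}\subset\mathcal B$ inducing an isomorphism in cohomology. The set $\{\delta=0\}$ consists of singular $G_d$-orbits, which have codimension at least $5$. Its complement retracts onto $\partial\mathcal B$. So $\mathcal B$, $\partial\mathcal B$ and $M(D',t')$ are all simply connected, and the embedding is a homotopy equivalence.

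If $\dim\mathcal B\ge6$, the complement of a tubular neighbourhood of $M(D',t')$ is a simply connected $h$-cobordism, and $\mathcal B$ is a disc bundle by \cite{sm}. The only other possibility is $\partial\mathcal B=V_1(\R^5)$ with $D$ a point, where the claim is trivial.
\end{proof}

\subsection{$\cJ$ has no ideal of rank one}

Here we show that $\{\Psi=c\}$ is non-degenerate. We begin with a local statement. For a map $N$ into $\cJ^*$ we write $N_T$ for its value on $T\in\cJ$.

\begin{lem}[Morse-Bott Lemma]\label{morse}
Let $\cJ$ be a Euclidean Jordan algebra without ideals of rank one, and let $R$ be a Riemannian manifold with coordinates centred at a point $0$. Let $N\colon R\to\cJ^*$ be smooth with $N(0)=0$ and $dN(0)=0$. Assume that, as $x,y\to0$, uniformly for orthogonal idempotents $p,q$,
\begin{align}
N_q(y)&\ge N_q(x)+dN_q(x)(y-x)-o\big(\|N(x)\|+\|N(y)\|+\|dN(x)\|\,\|y-x\|\big),\label{conv}\\
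\ip{\nabla N_p,\nabla N_q}&\le o(\|dN\|^2).\label{obt}
\end{align}
Let $H=\Hess N_1(0)$. Then $H\ge0$, and $\Hess N_T(0)=H\pi(T)$ for a unital self-adjoint representation $\pi$ of $\cJ$ on $E=\operatorname{im}H$ commuting with $H$. Near $0$ the set $\{N=0\}$ is a submanifold with tangent space $\ker H$.
\end{lem}

\begin{proof}
Taking $x=0$ in \eqref{conv} gives
\begin{equation}\label{pos}
N_q\ge-o(\|N\|).
\end{equation}
So $\mu_T=\Hess N_T(0)$ is non-negative for idempotents $T$. By \eqref{obt} we have $\ip{\mu_pv,\mu_qv}\le0$ for all $v$. Hence $\tr\mu_p\mu_q\le0$, which forces $\mu_p\mu_q=0$. It follows that $\pi=H^{-1}\mu$ maps orthogonal idempotents to mutually orthogonal projections of $E$ commuting with $H$. By the spectral theorem $\pi$ is a representation.

Let $R_0$ be the submanifold on which the derivative of $N_1$ in the directions of $E$ vanishes. It is a graph over $\ker H$. It contains $\{N=0\}$, because $N_1\ge0$ by \eqref{pos}. We have to show that $n=N|_{R_0}$ vanishes near $0$. Note that $n(x)=O(\|x\|^3)$.

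We first claim that on $R_0$ the derivative of $N$ in the directions of $E$ is $o(\|dN\|)$. Let $x_i\to0$ in $R_0$ with $s_i=\|dN(x_i)\|>0$, and suppose $\nabla N_T(x_i)/s_i\to L_T$. Evaluating \eqref{obt} at $x_i+s_iv$ gives
\[\ip{L_p+\mu_pv,\,L_q+\mu_qv}\le0\quad\text{for all }v.\]
So $\mu_qL_p+\mu_pL_q=0$. The two terms are orthogonal, so both vanish. Take $q=1-p$. Since $L_p+L_q\perp E$, we get $HL_p=0$. This proves the claim.

Hence $n$ satisfies \eqref{conv} and \eqref{obt} with respect to the Euclidean structure of $\ker H$. Suppose that $n$ does not vanish near $0$. Consider the idempotents $e$ of rank two which lie in a simple ideal. Every primitive idempotent lies below one of them, so $\|n\|$ is bounded by a multiple of $\max_en_e$, by \eqref{pos}. Choose $(x,e)$ maximizing $n_e(x)/\|x\|^{2.9}$ over a small closed ball. The symbols $o(\cdot)$ below refer to its radius tending to $0$.

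Put $s=\|x\|$ and $m=n_e(x)>0$. On the ball of radius $s$ we have $\|n\|=O(m)$, and $n_q\le m+o(m)$ for primitive $q$. The gradient of $n_e$ at $x$ points radially outward and has length at least $2.9\,m/s$.

For primitive $q$ let $g_q=\nabla n_q(x)$, and let $a_q$ be its radial component. Inequality \eqref{conv} with $y=0$ and with $y=sg_q/\|g_q\|$ gives
\begin{equation}\label{chord}
sa_q\ge-\theta,\qquad s(\|g_q\|-a_q)\le m-n_q(x)+\theta,\qquad\text{where }\theta=o(m+s\|dn(x)\|).
\end{equation}
Let $\tilde e$ be any of the rank two idempotents above. The primitive idempotents below $\tilde e$ form a sphere of positive dimension, with antipodal map $q\mapsto\tilde e-q$. So we can write $\tilde e=p+q$ with $a_p=a_q=:a$. By \eqref{obt}, one of $g_p,g_q$ has length at least $\sqrt2\,|a|-o(\|dn(x)\|)$. Then \eqref{chord} gives $sa=O(m+\theta)$. Applying \eqref{chord} again, we get the same bound for $sa_q$ and $s\|g_q\|$ for every primitive $q$. So $s\|dn(x)\|=O(m)$ and $\theta=o(m)$.

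Now take $\tilde e=e$. Then $sa\ge1.45\,m$, and the non-radial parts of $g_p$ and $g_q$ are opposite. So both gradients have length at least $\sqrt2\,a-o(m/s)$. We may assume $n_q(x)\ge m/2$. Then \eqref{chord} gives
\[1.45\,(\sqrt2-1)\,m\le\tfrac12m+o(m).\]
This is a contradiction, since $1.45(\sqrt2-1)>0.6$.
\end{proof}

\begin{prop}\label{higher}
If $\cJ$ has no ideal of rank one, then $M(D,t)$ is a fibre bundle over $M(D_c,t')$, where $D_c$ is a body without wall of some rank $r'<r$. The fibre is a generalized Stiefel manifold of rank at most $r-r'$.
\end{prop}

\begin{proof}
Fix a point of $\hat Z=\{\Psi=c\}\subset C\times\Mat$. At this point the kernel of $\hat\Gamma$, which is the cokernel of $d\Psi$, equals $\cK=\rho\cJ$. So $R=\{\Psi-c\in\cK\}$ is a submanifold nearby, with tangent space $\ker d\Psi$. On $R$ we put $N_T=\ip{\rho T,c-\Psi}$ and verify the assumptions of Lemma~\ref{morse}.

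At a point of $R$, let $\hat T$ minimize $\hat\Gamma$ on $\rho T+\cK^\perp$. Then $\hat T=\rho T+o(\|T\|)$ and $\hat\Gamma(\hat T,\hat T)=\|\nabla N_T\|^2$. For $T=p-q$ we have $|\hat T|=\rho(p+q)+o(1)$. So the gradient of $\Psi_{|\hat T|}$ along $R$ is $-\nabla N_{p+q}+o(\|dN\|)$. By Lemma~\ref{algebra}(a) its length is at most $\|\nabla N_{p-q}\|$. This is \eqref{obt}.

To prove \eqref{conv}, let $x,y\in R$ and $\ell=\|y-x\|$, and put $S=\hat q_+$ at $x$. Then
\[S\ge0,\qquad S=\rho q+o(1),\qquad \|\nabla\Psi_S(x)\|\lesssim\|dN(x)\|.\]
In particular $YS$ and $(Q-c)S$ are $O(\|N(x)\|+\|dN(x)\|)$ at $x$. Join $x$ to the orbit of $y$ by a path on $[0,1]$ which is a horizontal geodesic in $C$ and linear in $Y$. Since $O_r$ acts freely on $C$, we can let it end at $gy$ with $g=1+O(\ell)$. Its initial velocity is the sum of the tangent vector $y-x$ of $R$, a vector of length $O(\ell)$ tangent to the orbit, and an error $O(\ell^2)$.

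Along this path consider $\phi=c^2\ip{S,\Psi^{-1}-1/c}$. Then
\begin{gather*}
\phi(0)=N_q(x)+o(\|N(x)\|),\qquad\phi(1)=N_q(y)+o(\|N(y)\|),\\
\phi'(0)=dN_q(x)(y-x)+o(\|N(x)\|+\ell\,\|dN(x)\|).
\end{gather*}
We have $\Psi^{-1}=P+\Xi^*\Xi$, where $\Xi=(1-YPY^*)^{-1/2}YP$ is smooth. The function $\ip{S,P}$ is convex along the path. The function $\ip{S,\Xi^*\Xi}$ is convex in $\Xi$, and $\Xi(1)=\Xi(0)+\Xi'(0)+O(\ell^2)$. Therefore
\[\phi(1)\ge\phi(0)+\phi'(0)-O(\ell^2\|\Xi(0)S\|).\]
Since $\|\Xi(0)S\|\lesssim\|N(x)\|+\|dN(x)\|$, this is \eqref{conv}.

By Lemma~\ref{morse}, $\hat Z$ is a closed submanifold with normal bundle $E\oplus(\ker d\Psi)^\perp$. At $\exp(v+w)$, with $v\in E$ and $w\perp\ker d\Psi$, we have
\[\Psi-c=d\Psi(w)+\tfrac12\Hess\Psi(v,v)+O(\|v\|\,\|w\|+\|w\|^2+\|v\|^3).\]
If $\Psi=c-s^2$ with $s$ small, this gives $\|w\|\lesssim s^2+\|v\|^2$. Pairing with $\rho$ then gives $\|v\|\lesssim s$. Replace $(v,w)$ by $(sv,s^2w)$ and divide by $s^2$. The equation extends smoothly to $s=0$. There its $\cK^\perp$-part determines $w$, and its $\cK$-part reads
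\[\ip{H\pi(T)v,v}=2\ip{\rho,T}\quad\text{for all }T\in\cJ.\]
The right side vanishes on the off-diagonal Peirce spaces, because $\rho$ commutes with $\cJ$. So these are the regular equations \eqref{stiefel} for $H^{1/2}v$. The construction is $O_r$-equivariant. Hence $M(D,c-s^2)$ is diffeomorphic to a bundle over $Z=\hat Z/O_r$ whose fibre is a generalized Stiefel manifold of $\cJ$.

Let $W$ be the generic kernel of $Q-c$ on $D_c$. The rank of $\cJ$ is at most $\dim W=:r-r'$. At a point where $Q'>c$, extend $W$ as a spectral subbundle. For $B\ge0$ supported in $W^\perp$, the flow of $-\nabla^hQ_B$ does not decrease the eigenvalues of $Q|_W$, by (B2). So it preserves $D_c$. By Lemma~\ref{restrict}, $D_c$ is a body of level $c$, and $Z=M(D_c,c)$.

Over a neighbourhood of a wall point, $Z$ would be a Stiefel bundle over a manifold with boundary. Since $Z$ is closed, there is no wall. The embedding $M(D_c,t')\to Z$ of Lemma~\ref{level} is then a map between closed connected manifolds of the same dimension, and so it is a diffeomorphism.
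\end{proof}

All spheres occurring in the two propositions have dimension at least $4$. For Proposition~\ref{rankone} this was seen in Step 5. In Proposition~\ref{higher}, the form $\mu_q$ is positive on the variations of $Y$ in $\operatorname{Hom}(q,(\operatorname{im}Y)^\perp)$. If $\cJ$ has rank $g$, this gives $\dim\pi(q_j)E\ge(g+4)\dim_\R q_j$, whereas $\dim\cJ_{ij}\le\dim_\R q_j$.

\section{Proofs of the theorems}\label{secproofs}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $r\ge1$. The orbit space is locally the product of a Euclidean space and a cone of non-negative Hermitian matrices. So it is a topological manifold with interior $X$, and $X\simeq M/G_d$ is simply connected. Moreover $X$ is convex in $M/G_d$ and non-negatively curved.

For small $\lambda>0$ the set $D=\{Q\ge\lambda\}\simeq X$ is a body of rank $r$ without wall, by Lemma~\ref{curv}. By Lemmas~\ref{model} and~\ref{level} we have $M\cong M(D,t)$. Now apply Propositions~\ref{rankone} and~\ref{higher} repeatedly. Each step preserves the homotopy type of the body, and lowers its rank by at least the rank of the fibre. We end with a body of rank zero without wall. This is a closed totally geodesic submanifold $\Sigma$ of $X$.
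\end{proof}

\begin{proof}[Proof of Theorem~\ref{quasi}]
Let $r\ge1$, so that the action is non-trivial. It suffices to show that $X$ is contractible, and we may assume $\dim X\ge2$. There is a principal point at which $M$ is positively curved, and $X$ is positively curved at its image. The function $f=\tr P$ is smooth, convex and proper on $X$. If $X$ were compact, $f$ would be constant, which contradicts Lemma~\ref{curv}(a).

So the graph of $f$ in $X\times\R$ is a complete open manifold. Its second fundamental form is semidefinite, so it has quasipositive curvature by the Gauss equation. By Perelman's solution of the Soul Conjecture \cite{p} it is diffeomorphic to Euclidean space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{block}]
Let $G_k$ be a maximal block in the principal isotropy group, and put $r=d-k$. Wulle's Block Lemma \cite[Lemma 4.1]{wu} states that $r\le m+1$ whenever $k\ge3$ and $M$ has a point of positive curvature. So $k\ge2r+3$. By Theorem~\ref{quasi} it remains to show that the action of $G=G_d$ is $r$-axial.

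At a principal point, $G_k$ acts on the tangent space by $r$ standard representations and a trivial one. By continuity, the same holds at every $p\in M$ for some conjugate of $G_k$ fixing $p$. Let $Z\subset\K^d$ be maximal such that the block $G(Z)$ contains this conjugate and fixes $p$. Since $k\ge5$, the weights show that $G(Z)$ also acts on $T_pM$ by $r$ standard representations and a trivial one.

By maximality, the Lie algebra of $G_p$ has no component in $\operatorname{Hom}(Z^\perp,Z)$. As $\dim Z>d/2$, the group $G_p$ preserves $Z$. We have to show that $K=G_p/G(Z)$, which acts faithfully on $Z^\perp$, is trivial.

As in Lemma~\ref{model}, the multiplicity spaces $\operatorname{Hom}_{G(Z)}(Z,T_pM)$ form a topological $\K$-vector bundle $\cV$ of rank $r$ over $M$. Over the orbit $V_j(\K^d)/K$, where $j=\dim Z^\perp$, it is associated to a representation of $K$ containing $Z^\perp$ or its dual.

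Suppose $K$ contains $\mathbb Z_q$ for a prime $q$. A non-trivial representation of $\mathbb Z_q$ on $\K^r$ has a non-zero Stiefel-Whitney, Pontryagin or Chern class mod $q$. Its degree is positive, and at most $2r$ for $\K=\R,\mathbb C$ and at most $4r$ for $\K=\mathbb H$. The manifold $V_j(\K^d)$ is $((k+1)\dim_\R\K-2)$-connected, so this class survives in $V_j(\K^d)/\mathbb Z_q$. But it is pulled back from $M$, which is $4r$-connected. This contradiction finishes the proof.
\end{proof}

\end{document}
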